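\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lem}[proposition]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\bd}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the classification up to 0-solvability]
{A short proof of the classification of links up to 0-solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin showed that 0-solve equivalence and band-pass equivalence coincide for
links with vanishing pairwise linking numbers, and that both are detected by Arf
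invariants, triple linking numbers and Sato--Levine invariants modulo 2. We give
a short proof that uses only Seifert surfaces and basic 4-manifold topology. The
main observation is that, once the other components are fixed, a band of a
Seifert surface matters only through its linking numbers with them and the parity
of its twisting. The classification then reduces to expanding a bilinear symbol.
No delta moves, clasp-pass moves, claspers or Conway polynomials are needed.
\end{abstract}

\maketitle

\section{Introduction}

The solvable filtration of Cochran, Orr, and Teichner \cite{COT} measures how
close a knot or link comes to being slice. For knots, its first term has two
elementary descriptions: a knot is 0-solvable exactly when its Arf invariant
vanishes \cite{COT}, and this happens exactly when band-pass moves unknot it
\cite{Kauff}. Martin \cite{Martin} introduced 0-solve equivalence and extended
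both descriptions to links. The purpose of this paper is to give a simpler proof
of her theorem.

\begin{mainthm}[Martin]
Let $L=K_1\cup\dots\cup K_m$ and $L'=K_1'\cup\dots\cup K_m'$ be ordered, oriented
links whose pairwise linking numbers vanish. The following are equivalent.
\begin{enumerate}
\item $L$ and $L'$ are 0-solve equivalent.
\item $L$ and $L'$ are band-pass equivalent.
\item For all distinct $i,j,k$, we have $\Arf(K_i)=\Arf(K_i')$,
$\bar\mu_L(ijk)=\bar\mu_{L'}(ijk)$, and
$\bar\mu_L(iijj)\equiv\bar\mu_{L'}(iijj) \pmod 2$.
\end{enumerate}
\end{mainthm}

The difficult implication is $(3)\Rightarrow(2)$. Martin obtains it from the
normal form of Taniyama and Yasuhara \cite{TY} for links up to clasp-pass moves,
together with identities for the Conway polynomial. Meilhan and Yasuhara \cite{MY}
recover $(2)\Leftrightarrow(3)$ from their more general band-pass classification
of all links. That proof uses clasper calculus, a classification of bottom
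tangles, and a Markov-type theorem.

We work on one component at a time, keeping the others fixed. Label each band of
a Seifert surface for the last component by the parity of its twisting and its
linking numbers with the other components. The labels determine the link up to
band-pass moves (Lemma \ref{lem:labels}). Changing the basis of the surface shows
that a dual pair of bands depends bilinearly on its two labels
(Lemma \ref{lem:symbols}). When we expand, the coefficients that remain are the
invariants in (3).

For knots this is Kauffman's argument \cite{Kauff}. The method of matching two
disk-band surfaces and then moving their bands was also used by Naik and Stanford
\cite{NS} for S-equivalence. What we add is the treatment of bands in a link
complement and the resulting induction. The relations of Lemma \ref{lem:symbols}
resemble the multilinearity and slide relations of clasper theory
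\cite{Habiro,MaMe}, although we do not use that theory.

For the other two implications we keep two ideas from \cite{Martin}: the
cobordism associated to a band-pass move, and the use of transverse preimages in
a spin 4-manifold. We apply the second to all mod 2 classes on a Seifert surface,
as in the classical description of the Arf invariant by spin bordism (see
\cite[Section 5]{CN}). This treats the Arf and Sato--Levine invariants together.
We therefore need neither the characterization of 0-solvable knots nor the
preliminary results of \cite{Martin} on transitivity and sublinks.

Sections 2 and 3 contain the definitions, and Section 4 proves the theorem. In
Section 5 we recover Martin's list of equivalence classes and her characterization
of 0-solvable links.

\section{Preliminaries}

All manifolds are smooth, and links are ordered and oriented. We write $\el^m$ for
the set of $m$-component links with vanishing pairwise linking numbers, $M_L$ for
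the 0-surgery on $L$, and $\mu_i$ for a meridian of $K_i$. Homology has integer
coefficients unless stated otherwise.

Let $F$ be a connected Seifert surface for a knot. For $x\in H_1(F)$, put
$q(x)=\lk(x,x^+)\bmod 2$, where $x^+$ is the positive push-off. Then $q$ descends
to $H_1(F;\Z_2)$ and satisfies $q(x+y)=q(x)+q(y)+x\cdot y$. For any symplectic
basis $\{a_s,b_s\}$ of $H_1(F)$,
\[
\Arf(\bd F)=\Arf(q)=\sum_s q(a_s)q(b_s).
\]
The Arf invariant of a nonsingular quadratic form over $\Z_2$ is additive under
orthogonal sum. It is zero if the form vanishes on a subspace of half the
dimension.

We can write $F$ as a disk with pairs of bands, whose cores, closed up in the
disk, form a symplectic basis. Every symplectic basis arises in this way, because
every symplectic automorphism of $H_1(F)$ is induced by a diffeomorphism
\cite[Theorem 6.4]{FM}.

For $L\in\el^m$, choose connected Seifert surfaces $\Sigma_i$ for the $K_i$ that
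lie in the exterior of $L$ and are in general position. The closed curves
$\Sigma_i\cap\Sigma_j$ represent a class $c_{ij}\in H_1(\Sigma_i)$, which we
orient so that
\begin{equation}\label{eq:dual}
x\cdot c_{ij}=\lk(x,K_j)\qquad\text{for all }x\in H_1(\Sigma_i).
\end{equation}
As in \cite{Martin}, we use the geometric descriptions of Milnor's invariants
\cite{Tim,Sato}. Up to universal signs, $\bar\mu_L(ijk)$ is the signed number of
points of $\Sigma_i\cap\Sigma_j\cap\Sigma_k$, and $\bar\mu_L(iijj)$ is the
Sato--Levine invariant $\lk(c_{ij},c_{ij}^+)$. Neither depends on the surfaces.
Thus
\begin{equation}\label{eq:milnor}
\bar\mu_L(ijk)=c_{ij}\cdot c_{ik},\qquad
\bar\mu_L(iijj)\equiv q(c_{ij})\pmod 2 .
\end{equation}

\begin{definition}
Call two adjacent, oppositely oriented strands of a single link component a
\emph{band}. A \emph{band-pass move} changes a crossing of one band over another
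into an undercrossing. The two bands may belong to the same component or to
different ones. \emph{Band-pass equivalence} is generated by these moves and
isotopy.
\end{definition}

The crossings changed by a move cancel in pairs, so the move preserves linking
numbers.

\section{0-Solve Equivalence}

Let $W$ be a compact oriented 4-manifold with $\bd W=M_L\sqcup -M_{L'}$. Its
\emph{closure} $\hat W$ is formed by attaching 0-framed 2-handles along the
meridians at both ends and capping off the two resulting 3-spheres. Turned upside
down, the handles added to $M_L$ form the \emph{trace} of $L$, which is $B^4$ with
0-framed 2-handles attached along $L$. In particular, the exterior of $L$ in $M_L$
lies on the boundary of this 4-ball. The same holds for $L'$.

\begin{definition}[\cite{Martin}]\label{def:0se}
Links $L,L'\in\el^m$ are \emph{0-solve equivalent} if there is such a $W$, called
a \emph{0-solve equivalence}, with the following properties.
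\begin{enumerate}
\item[(i)] The inclusions of $M_L$ and $M_{L'}$ induce isomorphisms on $H_1$, and
$\mu_i=\mu_i'$ in $H_1(W)$ for each $i$.
\item[(ii)] $H_2(W,M_{L'})$ has a basis of closed, connected, oriented, embedded
surfaces $X_1,Y_1,\dots,X_r,Y_r$ with trivial normal bundles. Each $X_k$ meets
$Y_k$ transversely in one positive point, and there are no other intersections.
\item[(iii)] $\hat W$ is spin.
\end{enumerate}
\end{definition}

We need only one property of such cobordisms. Let $\hat\Sigma_i\subset M_L$ be
$\Sigma_i$ capped off with a surgery disk, and define
$\hat\Sigma_i'\subset M_{L'}$ in the same way.

\begin{proposition}\label{prop:spin}
A 0-solve equivalence $W$ contains compact oriented 3-manifolds $V_1,\dots,V_m$,
properly embedded and in general position, with
$\bd V_i=\hat\Sigma_i\sqcup-\hat\Sigma_i'$. If $x\in H_1(\Sigma_i;\Z_2)$ and
$x'\in H_1(\Sigma_i';\Z_2)$ are homologous mod $2$ in $V_i$, then $q(x)=q(x')$.
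\end{proposition}

\begin{proof}
The surfaces $\hat\Sigma_i$ and $\hat\Sigma_i'$ are regular preimages of a point
under maps from $M_L$ and $M_{L'}$ to $S^1$. These maps have degree one on the
$i$th meridian and degree zero on the others, so by (i) they extend to a map
$W\to S^1$. Let $V_i$ be the preimage of the point under a generic extension.

Represent $x$ and $x'$ by curves $C\subset\Sigma_i$ and $C'\subset\Sigma_i'$, and
choose a mod 2 chain $S$ in $V_i$ with $\bd S=C+C'$. Its positive push-off $S^+$
from $V_i$ is disjoint from $S$ and has boundary $C^++C'^+$. Cap off $S$ and $S^+$
by surfaces in the two 4-balls of $\hat W$, obtaining mod 2 cycles $Z$ and $Z^+$.
They meet only in these balls, so
\[
Z\cdot Z^+=\lk(C,C^+)+\lk(C',C'^+)=q(x)+q(x')\quad\text{in }\Z_2 .
\]
The track of the push-off is a homology from $Z+Z^+$ to a cycle in the two balls,
so $[Z^+]=[Z]$. By Wu's formula, $Z\cdot Z^+=w_2(\hat W)[Z]$, which is zero by
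(iii).
\end{proof}

\section{Classification of Links up to 0-Solve Equivalence}

\begin{thm}\label{thm:Main}
For $L,L'\in\el^m$, the following are equivalent.
\begin{enumerate}
\item $L$ and $L'$ are 0-solve equivalent.
\item $L$ and $L'$ are band-pass equivalent.
\item For all distinct $i,j,k$, we have $\Arf(K_i)=\Arf(K_i')$,
$\bar\mu_L(ijk)=\bar\mu_{L'}(ijk)$, and
$\bar\mu_L(iijj)\equiv\bar\mu_{L'}(iijj) \pmod 2$.
\end{enumerate}
\end{thm}

We prove $(2)\Rightarrow(1)$, $(1)\Rightarrow(3)$, and $(3)\Rightarrow(2)$, in
that order.

\begin{lem}\label{lem:21}
Condition $(2)$ implies condition $(1)$.
\end{lem}

\begin{proof}
First suppose that one move takes $L'$ to $L$. Near the crossing, place a 0-framed
Hopf link $\gamma\cup\delta$ with one component encircling each band. Slide both
strands of the band encircled by $\gamma$ over $\delta$. This frees them from
$\gamma$ and carries them once around the other band, which performs the move for
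the appropriate clasp of $\gamma\cup\delta$. Now $\gamma$ is a 0-framed meridian
of $\delta$, and the pair cancels. The framings of the link are unchanged, since
the two strands are oppositely oriented. So attaching 2-handles to
$M_{L'}\times[0,1]$ along $\gamma$ and $\delta$ gives a cobordism to $M_L$, which
is a product near the meridians.

The disk spanning $\gamma$ meets $L'$ in two points of opposite sign on one
component. Tubing along that component gives a punctured torus
$P_\gamma\subset M_{L'}$ that meets $\delta$ once. Define $P_\delta$ similarly.
Push $P_\gamma$ and $P_\delta$ to different depths in the collar, keeping their
boundaries fixed, and cap them off with the cores of the handles. The resulting
tori $X,Y$ meet transversely in one point, and we orient them to make it positive.
Their normal bundles are trivial because the handles are 0-framed.

For a sequence of $r$ moves, let $W$ be the union of the $r$ cobordisms. It is
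obtained from $M_{L'}\times[0,1]$ by attaching $2r$ two-handles along
null-homologous curves, and $\mu_i$ and $\mu_i'$ cobound a product annulus. This
gives (i). Tori from different moves are disjoint. Each torus runs once over its
own handle and otherwise lies in the part of $W$ built for earlier moves. Hence
the tori form a basis of $H_2(W,M_{L'})$, which gives (ii).

Finally, $H_1(\hat W)=0$, and $H_2(\hat W)$ is generated by the tori, the image of
$H_2(M_{L'})$, and the $m$ spheres obtained by capping off the product annuli.
Each of these generators has self-intersection zero. So the intersection form is
even, and $\hat W$ is spin.
\end{proof}

\begin{lem}\label{lem:13}
Condition $(1)$ implies condition $(3)$.
\end{lem}

\begin{proof}
Take $V_1,\dots,V_m$ as in Proposition \ref{prop:spin}. The oriented 1-manifold
$V_i\cap V_j\cap V_k$ is a cobordism between the triple points for $L$ and those
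for $L'$, so $\bar\mu_L(ijk)=\bar\mu_{L'}(ijk)$. The surface $V_i\cap V_j$ is a
homology in $V_i$ from $c_{ij}$ to $c_{ij}'$. Hence $q(c_{ij})=q(c_{ij}')$, and
the Sato--Levine invariants agree mod 2.

By Poincar\'e duality, the kernel of $H_1(\bd V_i;\Z_2)\to H_1(V_i;\Z_2)$ has half
the dimension of $H_1(\bd V_i;\Z_2)$. By Proposition \ref{prop:spin}, the
orthogonal sum of the quadratic forms of $\Sigma_i$ and $\Sigma_i'$ vanishes on
this kernel. Therefore $\Arf(K_i)+\Arf(K_i')=0$.
\end{proof}

For the last implication, fix a link $J=K_1\cup\dots\cup K_n\in\el^n$, possibly
empty. Let $A=\Z_2\oplus\Z^n$, with generators $e_0$ of order two and
$e_1,\dots,e_n$. If $F\subset S^3-J$ is a Seifert surface for a knot, define the
\emph{label} of $x\in H_1(F)$ to be
\[
\ell(x)=q(x)\,e_0+\sum_{i=1}^n\lk(x,K_i)\,e_i\in A .
\]
Then $\ell(-x)=-\ell(x)$ and $\ell(x+y)=\ell(x)+\ell(y)+(x\cdot y)e_0$.

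A \emph{word} is a finite unordered sum of symbols $\sy uv$ with $u,v\in A$. For
any symplectic basis $\{a_s,b_s\}$ of $H_1(F)$, we say that $F$, and also the link
$J\cup\bd F$, \emph{realizes} the word $\sum_s\sy{\ell(a_s)}{\ell(b_s)}$. Every
word is realized: attach pairs of bands to a disk, thread each band around the
$K_i$ as its label prescribes, and add a full twist where needed to correct $q$.

\begin{lem}\label{lem:labels}
Two links $J\cup\bd F$ and $J\cup\bd F'$ that realize the same word are band-pass
equivalent.
\end{lem}

\begin{proof}
Put $F$ and $F'$ in disk-band form for the given bases. After an isotopy in
$S^3-J$, the disks and the feet of corresponding bands coincide. The cores of the
bands are then arcs with fixed ends in the complement of $J$ and of a small ball
around the disk. This complement has fundamental group $G=\pi_1(S^3-J)$. We modify
$F$ by two kinds of band-pass move:
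\begin{enumerate}
\item[(A)] pass a band of $F$ through itself or through another band of $F$;
\item[(B)] push a band of $F$ across a disk that meets $J$ in exactly two points,
of opposite sign and on the same component.
\end{enumerate}
Both moves fix $J$ and preserve the linking numbers of the bands with $J$. Both
also preserve $q$: move (A) changes the self-linking number of a band by $0$ or
$\pm2$, and move (B) is an isotopy of $F$ in $S^3$.

Let $N\subset G$ be generated by the elements $\xi\eta^{-1}$, where $\xi$ and
$\eta$ are positively oriented meridians of the same component of $J$. This
generating set is closed under conjugation and inversion. In $G/N$ each meridian
equals all of its conjugates, so it is central. Since meridians generate $G$, it
follows that $G/N$ is abelian. Thus $N$ contains every loop that has linking
number zero with each $K_i$.

Move (B) can multiply the homotopy class of any core by any $\xi\eta^{-1}$. Indeed,
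take the small meridian disks of $\xi$ and $\eta$, and join them to the start of
the core by thin strips along their basing paths. By general position this gives
an embedded disk with boundary $\xi\eta^{-1}$ that meets the cores only in a short
arc of its boundary. Push the band across this disk.

Corresponding cores of $F$ and $F'$ have the same label, so they differ by an
element of $N$. After moves (B), they are therefore homotopic rel endpoints. A
generic homotopy of the collection of cores consists of isotopies and crossing
changes, so after moves (A) the cores coincide. Corresponding bands now differ
only by full twists, and the number of twists is even because the values of $q$
agree. A full twist is isotopic to a curl, and move (A) at the crossing of a curl
changes the twisting by two. So further moves (A) turn $F$ into $F'$.
\end{proof}

Each word thus determines a band-pass equivalence class of links.

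\begin{lem}\label{lem:symbols}
The class determined by a word is unchanged when any of the following relations is
applied to some of its terms:
\begin{align*}
&\text{\rm(a)}\quad \sy u0=0, &
&\text{\rm(b)}\quad \sy uv+\sy{u'}v=\sy{u+u'}v,\\
&\text{\rm(c)}\quad \sy uv=\sy v{-u}, &
&\text{\rm(d)}\quad \sy uu=\sy u{e_0}.
\end{align*}
These relations reduce every word to one of the form
\begin{equation}\label{eq:normal}
\sy{\alpha e_0}{e_0}+\sum_{1\le i\le n}\sy{\beta_ie_0}{e_i}
+\sum_{1\le i<j\le n}\sy{\tau_{ij}e_i}{e_j},
\qquad \alpha,\beta_i\in\Z_2,\quad \tau_{ij}\in\Z .
\end{equation}
\end{lem}

\begin{proof}
For (a), realize the other terms by a surface $F$. Attach a thin tube to $F$ along
an arc in $S^3-J$ that leaves and returns on the positive side, with both ends in
a small disk missing the basis curves. This does not change $\bd F$, and it adds a
symplectic pair $(a,b)$ in which $b$ is the meridian of the tube. We have
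$\ell(b)=0$. The arc can be chosen to give $a$ any linking numbers with the $K_i$,
and replacing $a$ by $a+b$ changes $q(a)$. So we can arrange that $\ell(a)=u$.

The other relations come from changes of symplectic basis on a fixed surface. For
(b), replace the pairs $(a,b),(a',b')$ by $(a+a',b),(a',b'-b)$. This turns
$\sy uv+\sy{u'}v$ into $\sy{u+u'}v+\sy{u'}0$, and (a) removes the last term. For
(c), replace $(a,b)$ by $(b,-a)$. For (d), replace $(a,b)$ by $(a,b-a)$.

By (b) and (c), the symbol is additive in each variable. By (a), $\sy u{-v}$ is
then inverse to $\sy uv$. So words modulo the relations form an abelian group, in
which the symbol is bilinear and, by (c), skew-symmetric. Expand a word in the
symbols $\sy{e_i}{e_j}$ with $0\le i\le j\le n$, and use (d) to eliminate
$\sy{e_i}{e_i}$ for $i\ge1$. Since $2e_0=0$, the result is \eqref{eq:normal}.
\end{proof}

\begin{lem}\label{lem:32}
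Condition $(3)$ implies condition $(2)$.
\end{lem}

\begin{proof}
We first identify the coefficients in \eqref{eq:normal}. Put $m=n+1$, and let
$\Sigma_m$ realize \eqref{eq:normal} with pairs $(a_0,b_0)$, $(a_i,b_i)$, and
$(a_{ij},b_{ij})$. Only the first pair contributes to the Arf invariant, and it
contributes $\alpha$. By \eqref{eq:dual},
\[
c_{mi}=-a_i+\sum_{j>i}\tau_{ij}b_{ij}-\sum_{j<i}a_{ji}.
\]
The summands are mutually orthogonal, and $q$ vanishes on all but possibly the
first. Hence $q(c_{mi})=\beta_i$. Also $c_{mi}\cdot c_{mj}=\tau_{ij}$ for $i<j$.
By \eqref{eq:milnor}, the link $J\cup\bd\Sigma_m$ therefore has
\begin{equation}\label{eq:coeff}
\Arf(\bd\Sigma_m)=\alpha,\qquad \bar\mu(mmii)\equiv\beta_i \pmod 2,\qquad
\bar\mu(mij)=\tau_{ij}.
\end{equation}

Now we induct on $m$, the case $m=0$ being trivial. Write $L=J\cup K_m$ and
$L'=J'\cup K_m'$. By induction, band-pass moves take $J$ to $J'$. We can perform
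them on $L$: the part of $J$ in the ball of a move is a trivial tangle, so $K_m$
can first be isotoped out of that ball in the complement of $J$. By Lemmas
\ref{lem:21} and \ref{lem:13}, band-pass moves preserve the invariants in (3). We
may therefore assume that $J=J'$.

The knots $K_m$ and $K_m'$ have linking number zero with each component of $J$, so
they bound Seifert surfaces in $S^3-J$. By Lemma \ref{lem:symbols}, each of $L$
and $L'$ is band-pass equivalent to a link realizing a word of the form
\eqref{eq:normal}. These two links have the same invariants, so by
\eqref{eq:coeff} the two words are equal. Lemma \ref{lem:labels} now shows that
$L$ and $L'$ are band-pass equivalent.
\end{proof}

This completes the proof of Theorem \ref{thm:Main}.

\section{Applications of the Main Theorem}

The same arguments give two further results of \cite{Martin}.

\begin{corollary}
0-solve equivalence is an equivalence relation on $\el^m$. The invariants in
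Theorem \ref{thm:Main} give a bijection from its set of classes to
$\Z_2^m\oplus\Z^{\binom m3}\oplus\Z_2^{\binom m2}$.
\end{corollary}

\begin{proof}
By the theorem, we need only realize all values of the invariants. Add one
component at a time, using \eqref{eq:normal} and \eqref{eq:coeff}.
\end{proof}

A link $L\in\el^m$ is \emph{0-solvable} \cite{COT} if $M_L$ bounds a compact
oriented 4-manifold $W$ such that $H_1(M_L)\to H_1(W)$ is an isomorphism and
$H_2(W)$ has a basis of surfaces as in Definition \ref{def:0se}(ii).

\begin{corollary}
A link $L\in\el^m$ is 0-solvable if and only if it satisfies the equivalent
conditions of Theorem \ref{thm:Main} with $L'$ the unlink.
\end{corollary}

\begin{proof}
If $L$ is band-pass equivalent to the unlink, glue $\natural^m(S^1\times B^3)$ to
the cobordism of Lemma \ref{lem:21}. The tori form a basis for $H_2$ of the
result, which shows that $L$ is 0-solvable.

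Conversely, let $W$ be as in the definition. Since $H_1(W)$ is free,
$H_2(W;\Z_2)$ is spanned by oriented surfaces with trivial normal bundles, so $W$
is spin. Since $H^1(W;\Z_2)\to H^1(M_L;\Z_2)$ is onto, every spin structure on
$M_L$ extends over $W$. The trace of $L$ is spin, so its union with $W$ is spin.
The proofs of Proposition \ref{prop:spin} and Lemma \ref{lem:13} now apply with
the end $M_{L'}$ omitted. They show that the invariants in (3) vanish for $L$, as
they do for the unlink.
\end{proof}

\end{document}
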